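\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Stratonovich SDEs with a discontinuous noise coefficient:\\
the Wong--Zakai theorem at an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\di X=b(X)\,\di t+\sigma(X)\circ\di B$ in $\bR^d$ with
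coefficients that are smooth on either side of a hypersurface and jump across it.
Under a transversality condition, and without ellipticity, we prove that it has a
unique weak solution, and we determine when the Wong--Zakai theorem holds for it.
All non-anticipating Filippov solutions driven by the polygonal interpolations of $B$
converge in law to the Stratonovich solution if and only if the vectors
$\sigma_+^{\top}n$ and $\sigma_-^{\top}n$, where $n$ is the normal, have the same direction.
The solutions that follow the sliding convention always converge, and we identify
the local time drift of their limit. For an open set of coefficients, no
non-anticipating choice of Filippov solutions converges to the Stratonovich solution.
The proofs rest on an explicit formula for the quadratic covariation $[\sigma(X),B]$
and on the analysis of a null recurrent Markov chain at the interface.
\end{abstract}

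\section{Introduction}

\citet{WZ65} replaced the Brownian motion $B$ in a scalar stochastic differential
equation by its polygonal interpolation $B^h$ with mesh $h$. They showed that the
solutions of
\begin{equation}\label{e:ode}
\dot X^h_t=b(X^h_t)+\sigma(X^h_t)\dot B^h_t,\qquad X^h_0=x_0,
\end{equation}
converge, as $h\to0$, to the solution of the Stratonovich equation
\begin{equation}\label{e:str}
X_t=x_0+\int_0^t b(X_s)\,\di s+\int_0^t\sigma(X_s)\circ\di B_s .
\end{equation}
\citet{SV72} extended this to systems with smooth coefficients. Other interpolations
may produce an additional drift \citep{McShane72}, but the polygonal one does not.
This is the usual reason for choosing the Stratonovich integral in applications.

Less is known for irregular coefficients. \citet{LRS22} allow a drift in $L^p$, which
is mollified together with the noise, and assume $\sigma\in C^2_b$. A discontinuous
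$\sigma$ has been treated for one equation with one noise, where the Lamperti
transformation makes the noise additive. In this way \citet{KR16} obtain a Wong--Zakai
theorem for positive $\sigma$ such that $\log\sigma$ has locally bounded variation.
In the same setting, Stratonovich integrals of irregular integrands are available
through the quadratic covariation of \citet{FPS95}. \citet{PS20} constructed this
covariation for the skew Brownian motion and used it to solve
$\di X=|X|^\alpha\circ\di B$; a second, additive noise is considered in \citet{PS23}.
Piecewise smooth systems with a small additive noise are studied by \citet{SK14}.

To our knowledge, it has remained open whether the Wong--Zakai theorem survives a jump
of $\sigma$ in a system, or even in one equation with two noises. We answer this
question for coefficients that jump across a smooth hypersurface $S$.

The difficulty can be seen from the velocities normal to $S$. On the two sides they
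are, to leading order, $\nu_+\cdot\dot B^h$ and $\nu_-\cdot\dot B^h$, where
$\nu_\pm=\sigma_\pm^\top n$. If $\nu_+$ is a positive multiple of $\nu_-$, the two
velocities have the same sign and the path crosses $S$. Otherwise both may point
towards $S$, and then the path slides along $S$ in the sense of \citet{Filippov88}.
The total sliding time is of order $\sqrt h$ and the speed is of order $1/\sqrt h$, so
sliding leaves a trace in the limit. The Riemann sums of the Stratonovich integral also
receive a contribution of order one from the steps on which $X$ changes sides.

We identify both contributions. They agree when $\nu_+$ and $\nu_-$ have the same
direction, and this condition is necessary and sufficient for the Wong--Zakai theorem
(Theorem~\ref{t:main}). When it fails, the discrepancy is visible already for
\begin{equation}\label{e:ex}
\di X=4\,\bI(X>0)\circ\di B^1+\bI(X\le0)\circ\di B^2,\qquad X_0=0 .
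\end{equation}
The solution of \eqref{e:ex} satisfies $\P(X_t>0)=1/3$, while for the approximations
with the sliding convention $\P(X^h_t>0)\to1/2$.

Section~\ref{s:prelim} fixes the setting. The Stratonovich equation is solved in
Section~\ref{s:str}, the limits of \eqref{e:ode} are described in Section~\ref{s:wz},
and the two are compared in Section~\ref{s:rel}. Section~\ref{s:av} contains an
averaging lemma, which is used in the proofs given in
Sections~\ref{s:pcov}--\ref{s:pmain}. Two technical arguments are placed in the
appendices.

\section{Preliminaries and conventions}\label{s:prelim}

Let $B$ be an $m$-dimensional Brownian motion with respect to a filtration $(\rF_t)$
satisfying the usual conditions. For a small $h>0$ and a process $U$ we write
\[
t_k=kh,\qquad \Delta_kU=U_{t_{k+1}}-U_{t_k},\qquad \xi_k=\Delta_kB/\sqrt h,\qquad
\E_k=\E[\,\cdot\mid\rF_{t_k}].
\]
The quadratic covariation is $[U,B]_t=\lim_{h\to0}\sum_{t_{k+1}\le t}\Delta_kU\,\Delta_kB$,
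if this limit exists uniformly on compacts in probability (u.c.p.). As usual,
$\int U\circ\di B=\int U\,\di B+\frac12[U,B]$. We denote by $\varphi$ the standard normal
density, by $y^\pm$ the positive and negative parts of a number $y$, and by $c,C$ positive
constants that do not depend on $h$. We also put $\varpi(r)=r\log(\mathrm e+1/r)$.

The interface is $S=\{F=0\}$, where $F\in C^4_b(\bR^d)$. Given two functions $f_+$ and
$f_-$ on $\bR^d$, we let $f$ be equal to $f_+$ on $\{F>0\}$ and to $f_-$ on $\{F\le0\}$.
The coefficients $b$ and $\sigma$ are formed in this way from
$b_\pm\in C^1_b(\bR^d,\bR^d)$ and $\sigma_\pm\in C^3_b(\bR^d,\bR^{d\times m})$.
Denoting the columns by $\sigma^i_\pm$, we set
\begin{gather*}
J=\sigma_+-\sigma_-,\qquad \nu_\pm=\sigma_\pm^\top\nabla F,\\
\tilde b_\pm=b_\pm+\frac12\sum_i(\sigma^i_\pm\cdot\nabla)\sigma^i_\pm,\qquad
\mathcal A_\pm=b_\pm\cdot\nabla+\frac12\sum_i(\sigma^i_\pm\cdot\nabla)^2 .
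\end{gather*}
Our standing assumption is that for some $c_0,r_0>0$
\begin{equation}\label{e:A}
|\lambda\nu_+(x)+(1-\lambda)\nu_-(x)|\ge c_0,\qquad \lambda\in[0,1],\quad
x\in O:=\{|F|\le r_0\}.
\end{equation}
Thus the noise acts across $S$ on both sides, and $\nu_+$, $\nu_-$ are not opposite.
This excludes equations like $\di X=\sign(X)\circ\di B$, for which $X^h\equiv0$ solves
\eqref{e:ode}. The matrices $\sigma_\pm\sigma_\pm^\top$ may be degenerate.

For $x\in O$, the pair $(\nu_+(x),\nu_-(x))$ belongs to the compact set $\cK$ of all pairs
that satisfy the inequality in \eqref{e:A} and a fixed upper bound. Functions on $\cK$ are
also regarded as functions of $x\in O$. We shall need
\[
\alpha_\pm=|\nu_\pm|,\qquad e_\pm=\frac{\nu_\pm}{\alpha_\pm},\qquad \rho=e_+\cdot e_-,\qquad
\delta=\frac{\alpha_+-\alpha_-}{\alpha_++\alpha_-}.
\]
By \eqref{e:A}, $\rho\ge-1+c$. Extend $\alpha_\pm$ from $O$ to $C^3_b$ functions bounded
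away from zero and put
\[
\Phi_\pm=F/\alpha_\pm,\qquad H_\pm=\sigma_\pm^\top\nabla\Phi_\pm .
\]
On $O$ we have $|H_\pm-e_\pm|\le C|F|$. After decreasing $r_0$ we may assume that
$|H_\pm|\ge1/2$ there.

\begin{dfn}
An \emph{interface process} is a continuous adapted process $X$ such that
\begin{equation}\label{e:int}
X_t=x_0+\int_0^t\tilde b(X_s)\,\di s+\int_0^t\sigma(X_s)\,\di B_s+V_t,
\end{equation}
where $V$ has locally finite variation and $\di V$ is carried by $\{t\colon X_t\in S\}$.
\end{dfn}

An interface process spends zero time on $S$, by the occupation time formula for $F(X)$.
Let $Y=\Phi(X)$. Tanaka's formula gives
\begin{equation}\label{e:tan}
Y^\pm_t=Y^\pm_0\pm\int_0^t\bI(\pm Y_s>0)\big(H(X_s)\cdot\di B_s
+\mathcal A\Phi(X_s)\,\di s\big)+\ell^\pm_t,
\end{equation}
with continuous non-decreasing $\ell^\pm$ that grow only when $X\in S$. The sum
$L=\ell^++\ell^-$ is the symmetric local time of $Y$ at zero. We write
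$\di\ell^\pm_t=\frac12(1\pm\theta_t)\,\di L_t$ and call the predictable process
$\theta_t\in[-1,1]$ the \emph{skewness} of $X$.

By \eqref{e:tan}, $|Y|$ is the Skorokhod reflection of an It\^o process with bounded
coefficients, which is non-degenerate near $S$. Hence $L$ has all moments, and if
$x_0\in S$, then $L_t>0$ for all $t>0$. The processes $V=\int\bI(X\in S)\,\di X$ and
$\ell^\pm$ are functionals of $X$, so relations between them are properties of the law of
$X$. Finally, the identity $F(X)=\alpha_+(X)Y^+-\alpha_-(X)Y^-$ yields
\begin{equation}\label{e:bal}
\nabla F(X_t)\cdot\di V_t=\alpha_+\di\ell^+_t-\alpha_-\di\ell^-_t
=\frac{\alpha_++\alpha_-}2\,(\delta+\theta_t)\,\di L_t .
\end{equation}

The limits found below are interface processes that solve an equation of the form
\begin{equation}\label{e:Q}
\di X=\tilde b(X)\,\di t+\sigma(X)\,\di B+J(X)Q(X)\,\di L,\qquad X_0=x_0,
\end{equation}
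with some $Q\colon O\to\bR^m$. By \eqref{e:bal}, the skewness of a solution is
$\theta_Q(X_t)$, where
\begin{equation}\label{e:thQ}
\theta_Q=\frac{2(\nu_+-\nu_-)\cdot Q}{\alpha_++\alpha_-}-\delta .
\end{equation}

\begin{prp}\label{p:uniq}
Let $Q$ be bounded, with $|Q(x)-Q(x')|\le C\varpi(|x-x'|)$. Assume that $\theta_Q$ extends to
a $C^3_b$ function with $\sup|\theta_Q|<1$. Then the law of $(X,B)$ is the same for all weak
solutions of \eqref{e:Q}. If $Q$ is Lipschitz, a weak solution exists.
\end{prp}

The proof uses standard transformations and is given in Appendix~\ref{a:uniq}.

\section{The Stratonovich solution}\label{s:str}

\begin{dfn}
A \emph{weak solution} of \eqref{e:str} is a continuous adapted process $X$, defined together
with $B$ on some stochastic basis, such that $[\sigma(X),B]$ exists and has locally finite
variation, and \eqref{e:str} holds.
\end{dfn}

We do not assume the Markov property or any particular behaviour on $S$.

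\begin{thm}\label{t:str}
For each $x_0\in\bR^d$, equation \eqref{e:str} has a weak solution, and the law of $(X,B)$ is
unique. Equation \eqref{e:str} is equivalent to \eqref{e:Q} with
\[
Q^{\St}=\frac{1-(\theta^{\St})^2}4\,(e_++e_-),\qquad
\theta^{\St}=-\frac{(1-\rho)\,\delta}{1+\sqrt{1-(1-\rho^2)\delta^2}},
\]
and the skewness of the solution is $\theta^{\St}(X_t)$.
\end{thm}

Theorem~\ref{t:str} is a consequence of the following formula, in which the skewness is an
arbitrary predictable process.

\begin{thm}\label{t:cov}
Let $X$ be an interface process with skewness $\theta$, and let $I_t=\bI(F(X_t)>0)$. Then the
covariations $[I,B]$ and $[\sigma(X),B]$ exist, and
\begin{align}
[I,B]_t&=\frac12\int_0^t(1-\theta_s^2)\,(e_++e_-)(X_s)\,\di L_s,\label{e:cov1}\\
[\sigma(X),B]_t&=2\int_0^t(\tilde b-b)(X_s)\,\di s+\int_0^tJ(X_s)\,\di[I,B]_s.\label{e:cov2}
\end{align}
\end{thm}

For a one-dimensional skew Brownian motion with constant skewness, the existence of $[I,B]$
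is contained in \citet{PS20}.

\section{Limits of the Wong--Zakai approximations}\label{s:wz}

On $(t_k,t_{k+1})$, the right-hand side of \eqref{e:ode} is given by the two vector fields
$v_\pm=b_\pm+\sigma_\pm\xi_k/\sqrt h$.

\begin{dfn}
A \emph{Wong--Zakai approximation} is a family of absolutely continuous processes $X^h$
starting at $x_0$, together with measurable processes $\lambda^h$ with values in $[0,1]$, such
that
\begin{enumerate}
\item $\dot X^h=\lambda^hv_+(X^h)+(1-\lambda^h)v_-(X^h)$ for almost all times;
\item $\lambda^h=1$ when $F(X^h)>0$, and $\lambda^h=0$ when $F(X^h)<0$;
\item the restriction of $(X^h,\lambda^h)$ to $[0,t_k]$ is $\rF_{t_k}$-measurable for each $k$.
\end{enumerate}
\end{dfn}

The first two conditions say that $X^h$ is a Filippov solution of \eqref{e:ode}. Such a
solution is not unique if $X^h_{t_k}\in S$ and both fields point away from $S$:
\begin{equation}\label{e:esc}
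\nabla F\cdot v_-<0<\nabla F\cdot v_+ .
\end{equation}
We say that $X^h$ is of \emph{type $\pm$} if in this situation it enters $\{\pm F>0\}$ at once.
It is of \emph{type $0$} if it stays on $S$ as long as \eqref{e:esc} persists during the step.
Type $0$ is the sliding convention. Any other ambiguity may be resolved arbitrarily.

Approximations of each type exist. One follows $v_+$, $v_-$ or their convex combination tangent
to $S$, as prescribed, and otherwise uses a Borel selection from the non-empty compact set of
Filippov solutions \citep[\S7]{Filippov88}.

Convergence in law is understood in the topology of locally uniform convergence.

\begin{thm}\label{t:wz}
Every Wong--Zakai approximation is tight as $h\to0$. There is a continuous function $\kappa$ on
$\cK$, which is zero for $\rho=1$ and positive for $\rho<1$, with the following property. Let
$Q^0$ be the vector in the span of $e_+$ and $e_-$ such that
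\begin{equation}\label{e:Q0}
\nu_\pm\cdot Q^0=\frac{\alpha_\pm}2-\kappa .
\end{equation}
Then \eqref{e:Q} with $Q=Q^0$ has a weak solution $X$, which is unique in law and has skewness
zero. Every approximation of type $0$ satisfies $(X^h,B)\Rightarrow(X,B)$.
\end{thm}

The function $\kappa$ is given by \eqref{e:kappa} below. Our main result is the following
criterion.

\begin{thm}\label{t:main}
1. Let $e_+=e_-$ on $S$. Then for every $x_0$ and every Wong--Zakai approximation,
$(X^h,B)\Rightarrow(X,B)$, where $X$ is the solution of \eqref{e:str}.

\noindent
2. Let $x_0\in S$ and $e_+(x_0)\ne e_-(x_0)$. Then the laws of approximations of types $+$ and
$-$ have no limit point in common.

\noindent
3. Let $x_0\in S$ and $0<\rho(x_0)<1$, and let the matrix $J(x_0)$ have rank $m$. Then the law of
the solution of \eqref{e:str} is not a limit point of any Wong--Zakai approximation.
\end{thm}

By parts 1 and 2, the Wong--Zakai theorem holds for all initial points and all approximations
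if and only if $e_+=e_-$ on $S$. For $m=1$ this condition follows from \eqref{e:A}. For $m\ge2$ it
fails for a generic jump. Part 3 shows that in general the failure cannot be repaired by choosing
the Filippov solutions differently.

\section{On the relation between the two equations}\label{s:rel}

Besides the skewness, a second scalar is useful for comparing equations of the form
\eqref{e:Q}. By \eqref{e:thQ}, the number
\[
\kappa_Q=\tfrac12\alpha_\pm(1\pm\theta_Q)-\nu_\pm\cdot Q
\]
is the same for both signs. It equals $\kappa$ for $Q=Q^0$, and we shall see that it measures
the amount of sliding per unit of local time. Put $M(u,v)=uv/(u+v)$. Then
$\kappa_Q=M(\alpha_+,\alpha_-)\big(1-(e_++e_-)\cdot Q\big)$, and therefore
\begin{equation}\label{e:kS}
\kappa_{Q^{\St}}\ge\frac{1-\rho}2\,M(\alpha_+,\alpha_-).
\end{equation}
For $0\le\rho<1$, Lemma~\ref{l:slide} shows that Filippov solutions produce strictly less than
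this. That is the reason for part 3 of Theorem~\ref{t:main}.

In the examples, $b=0$, $x_0=0$, and $F$ has the sign of $x^1$ and equals $x^1$ near
$\{x^1=0\}$.

\begin{exa}
For $d=1$ the drift $JQ$ is determined by $\theta_Q$, so $\kappa$ plays no role. In
\eqref{e:ex} we have $\rho=0$ and $\delta=3/5$, whence $\theta^{\St}=-1/3$. For the Stratonovich
solution, $X^+/4-X^-$ is a skew Brownian motion with parameter $-1/3$. For the limit of type $0$
approximations it is a standard Brownian motion.
\end{exa}

\begin{exa}
Let $d=m=2$ and $0<\gamma<\pi/2$. Let $\sigma_+$ be the identity matrix and
\[
\sigma_-=\begin{pmatrix}\cos\gamma&\sin\gamma\\-\sin\gamma&\cos\gamma\end{pmatrix}.
\]
Both processes have the form $(W^1,W^2+aL(W^1))$ with a planar Brownian motion $W$. For the
Stratonovich solution $a=\frac12\sin\gamma$. For the limit of type $0$ approximations
$a=(1-2\kappa)\tan\frac\gamma2$, which is strictly larger by Lemma~\ref{l:slide}. Part 3 of
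Theorem~\ref{t:main} applies to this equation.
\end{exa}

We have no closed formula for $\kappa$, and we do not consider approximations of $B$ other than
the polygonal one.

\section{An averaging lemma}\label{s:av}

Both problems lead to sums over the steps taken within a distance of order $\sqrt h$ from $S$.
For sampled diffusions, such sums are known to approximate local times, see \citet{Jacod98}.
We treat them by a null recurrent version of the occupation measure method of \citet{Kurtz92}.

Let $E$ be either $\bR$ or the \emph{split line}. The latter is the disjoint union of
$(-\infty,0-]$, $\{0\}$ and $[0+,\infty)$, ordered so that $0-<0<0+$. Put
\[
w(z)=(1+z^2)^{-3/2}.
\]
Let $\cK'$ be a compact metric space. Denote by $\mathcal C$ the space of continuous functions
$g$ on $\cK'\times E$ such that $g(\eta,z)/w(z)\to0$ as $|z|\to\infty$, uniformly in $\eta$.

Fix $T>0$ and put $N=\lceil T/h\rceil$. Suppose that for each $h$ we are given
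$\rF_{t_k}$-measurable random elements $(\eta_k,Z_k)$ of $\cK'\times E$ with
\begin{equation}\label{e:occ}
\sqrt h\sum_{k<N}\E\,w(Z_k)\le C .
\end{equation}

\begin{dfn}
An array of $\rF_{t_{k+1}}$-measurable variables $\zeta_k$ has the \emph{profile}
$g\in\mathcal C$ if $\E_k|\zeta_k|^2\le Cw(Z_k)$ and
\[
\sqrt h\sum_{k<N}\E\big|\E_k\zeta_k-g(\eta_k,Z_k)\big|\to0,\qquad h\to0 .
\]
\end{dfn}

\begin{lem}\label{l:av}
Let $P_\eta$, $\eta\in\cK'$, be Markov kernels on $E$. Assume that for each
$u\in C_c(\cK'\times E)$ the array $u(\eta_{k+1},Z_{k+1})$ has the profile
$Pu(\eta,z)=\int u(\eta,z')P_\eta(z,\di z')$. Let $\zeta_k$ have a profile $g$ such that
$\int g(\eta,z)\,\mu(\di z)=0$ for every $\eta$ and every $P_\eta$-invariant measure $\mu$ with
$\mu(w)<\infty$. Then
\[
\max_{n\le N}\Big|\sqrt h\sum_{k<n}\zeta_k\Big|\to0\quad\text{in probability.}
\]
\end{lem}

\begin{proof}
Define random measures by $\mu_n(f)=\sqrt h\sum_{k<n}f(\eta_k,Z_k)$. By \eqref{e:occ}, the
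martingale $\sqrt h\sum_{k<n}(\zeta_k-\E_k\zeta_k)$ has variance $O(\sqrt h)$. Hence
$\sqrt h\sum_{k<n}\zeta_k-\mu_n(g)\to0$ in probability, uniformly in $n\le N$. The same argument
applies to $u(\eta_{k+1},Z_{k+1})$, and after telescoping it gives
\begin{equation}\label{e:inv}
\max_{n\le N}|\mu_n(u-Pu)|\to0\quad\text{in probability,}\qquad u\in C_c .
\end{equation}

For $A,\e>0$, the set of positive measures $\{\mu\colon\mu(w)\le A,\ |\mu(g)|\ge\e\}$ is compact
in the weak topology generated by $\mathcal C$. None of its elements annihilates all the
functions $u-Pu$. Indeed, the disintegration of such a measure with respect to $\eta$ would
consist of invariant measures, so that $\mu(g)=0$.

By compactness there are $u_1,\dots,u_j\in C_c$ and $\e'>0$ such that
$\max_i|\mu(u_i-Pu_i)|\ge\e'$ on this set. Now \eqref{e:occ} and \eqref{e:inv} give
$\limsup_{h\to0}\P(\max_n|\mu_n(g)|\ge\e)\le C/A$, and $A$ is arbitrary.
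\end{proof}

\section{Proofs of Theorems \ref{t:cov} and \ref{t:str}}\label{s:pcov}

\begin{proof}[Proof of Theorem~\ref{t:cov}]
Elementary processes are dense in the predictable space $L^1(\di L\,\di\P)$, and $L$ is
continuous. Thus we can choose adapted processes $\theta^h$ with values in $[-1,1]$, Lipschitz in
time with constant $h^{-1/2}$, such that $\E\int_0^{T+1}|\theta-\theta^h|\,\di L\to0$.

We apply Lemma~\ref{l:av} with $E=\bR$, $\cK'=\cK\times[-1,1]$ and
\[
Z_k=Y_{t_k}/\sqrt h,\qquad \eta_k=\big(\nu_+(X_{t_k}),\nu_-(X_{t_k}),\theta^h_{t_k}\big).
\]
If $X_{t_k}\notin O$, the first two entries are replaced by a fixed element of $\cK$. For
$s\in[0,1]$ put $y_s=Y_{t_k+hs}/\sqrt h$. Let $W_s$ and $l^\pm_s$ be the increments of $B$ and
$\ell^\pm$ over $[t_k,t_k+hs]$, divided by $\sqrt h$.

\smallskip\noindent
1. \emph{The occupation bound.} By \eqref{e:tan} and Skorokhod's lemma, the variables
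$\sup_s\big||y_s|-|y_0|\big|$ and $l^\pm_1$ have Gaussian tails given $\rF_{t_k}$, uniformly in
$k$ and $h$. In particular $\E_k\int_0^1w(y_s)\,\di s\ge cw(Z_k)$.

The function $\sqrt{h+y^2}$ has a bounded derivative that vanishes at zero, and its second
derivative is $h^{-1/2}w(y/\sqrt h)$. Recall that $Y$ is bounded and that $|H|\ge1/2$ on $O$.
Outside $O$ the second derivative is $O(h)$. Therefore It\^o's formula gives
$\E_j\int_{t_j}^{t_N}h^{-1/2}w(Y_t/\sqrt h)\,\di t\le C$, and so
\[
\sqrt h\,\E_j\sum_{j\le k<N}w(Z_k)\le C,\qquad j<N .
\]
This implies \eqref{e:occ}. Expanding the square, we also see that $\sqrt h\sum_kw(Z_k)$ is
bounded in $L^2$.

\smallskip\noindent
2. \emph{The law of one step.} Put
\[
\e_k=\E_k\Big[\frac1{\sqrt h}\int_{t_k}^{t_{k+1}}|\theta_t-\theta^h_{t_k}|\,\di L_t
+1\wedge\sup_{t_k\le t\le t_{k+1}}|X_t-X_{t_k}|\Big].
\]
The choice of $\theta^h$, the continuity of $X$ and the $L^2$ bound show that for each $R$
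\begin{equation}\label{e:bad}
\sqrt h\sum_{k<N}\E\big[\e_k\,\bI(|Z_k|\le R)\big]\to0 .
\end{equation}
On $\{|Z_k|\le R\}$, with $e_\pm$ evaluated at $X_{t_k}$, formula \eqref{e:tan} becomes
\[
y^\pm_s=Z_k^\pm\pm\int_0^s\bI(\pm y_r>0)\,e_\pm\cdot\di W_r+l^\pm_s+o^\pm_s,\qquad
\E_k\sup_s|o^\pm_s|^2\le C_R(h+\e_k).
\]
Moreover, $\E_k\sup_s|l^+_s-l^-_s-\theta^h_{t_k}(l^+_s+l^-_s)|\le\e_k$.

Take any sequence of these conditional laws of $(y,W,l^+,l^-)$ along which $h\to0$, $\e_k\to0$ and
$(\eta_k,Z_k)\to(\eta,z)$, where $\eta=(\nu_+,\nu_-,\theta)$. It is tight by Skorokhod's lemma.
In every limit $|y|$ is a reflected Brownian motion, so $y$ spends zero time at $0$. This lets us
approximate the indicators by continuous functions and pass to the limit in the stochastic
integrals. The limit satisfies
\[
y=z+\beta+\theta\,(l^++l^-),\qquad \beta=\int e_{\sign y}\cdot\di W,
\]
where $\beta$ is a Brownian motion and $l^++l^-$ is the symmetric local time of $y$.

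By \citet{HS81}, $y$ is the skew Brownian motion with parameter $\theta$, and it is a functional
of $\beta$. With $e=e_{\sign y}$ we can write
\begin{equation}\label{e:W}
\di W=e\,\di\beta+(\mathrm{Id}-ee^\top)\,\di W',
\end{equation}
where $W'$ is a Brownian motion independent of $\beta$. So the limit law is uniquely determined
by $(\eta,z)$. The same argument shows that it depends continuously on $(\eta,z)$.

Let $P_\eta$ be the transition kernel of $y$ over unit time. Then the arrays
\[
u(\eta_{k+1},Z_{k+1}),\qquad \Delta_kI\,\xi_k,\qquad \Delta_kL/\sqrt h
\]
have the profiles $Pu$, $g=\E_z[\bI(y_1>0)W_1]$ and $g_0=\E_z[l^+_1+l^-_1]$, respectively, where
$\E_z$ refers to the limit law. Indeed, their conditional first and second moments and the
profiles are bounded by $C\mathrm e^{-cZ_k^2}$, which takes care of large $|Z_k|$. For $|Z_k|\le R$
and small $\e_k$ we use the convergence just proved and uniform integrability. The remaining steps
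are negligible by \eqref{e:bad}.

\smallskip\noindent
3. \emph{Invariant measures.} The kernel $P_\eta$ has the density
\[
\varphi(z'-z)+\theta\sign(z')\,\varphi(|z|+|z'|),
\]
and $y$ is reversible with respect to $\pi_\theta(\di z)=(1+\theta\sign z)\,\di z$, see
\citet{Lejay06}.

Let $\mu$ be invariant with $\mu(w)<\infty$. Its even part is a tempered solution of
$f*\varphi=f$. By the Fourier transform all such solutions are affine, so the even part is
$a\,\di z$ for some $a\ge0$. Then $\mu-a\pi_\theta$ is odd and has a bounded density. It solves the
same convolution equation, and hence it vanishes.

\smallskip\noindent
4. \emph{The constant.} The function $g_0$ is even and is the same as for the Brownian motion, so
$\pi_\theta(g_0)=1$. We compute $\pi_\theta(g)$ by reversing time, the device used for covariations
by \citet{FPS95} and \citet{PS20}. Let $D=\bI(y_1>0)-\bI(y_0>0)$. By \eqref{e:W},
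\[
g=\E_z[DW_1]=e_+\E_z\big[D(y_1^+-y_0^+-l_1^+)\big]-e_-\E_z\big[D(y_1^--y_0^--l_1^-)\big].
\]
Time reversal of the path changes the sign of $D$ and preserves $l^\pm_1$. So the terms containing
$l^\pm_1$ integrate to zero against $\pi_\theta$. The other terms give
\[
\pi_\theta(g)=2(1-\theta^2)\int_0^\infty\!\!\int_0^\infty z'\varphi(z+z')\,\di z\,\di z'\;(e_++e_-)
=\frac{1-\theta^2}2\,(e_++e_-).
\]
Lemma~\ref{l:av} now applies to
\[
\zeta_k=\Delta_kI\,\xi_k-\tfrac12\big(1-(\theta^h_{t_k})^2\big)(e_++e_-)(\eta_k)\,\Delta_kL/\sqrt h,
\]
and \eqref{e:cov1} follows from the choice of $\theta^h$.

\smallskip\noindent
5. \emph{The covariation of $\sigma(X)$.} We have
\[
\Delta_k\sigma(X)=\Delta_k\sigma_-(X)+I_{t_{k+1}}\Delta_kJ(X)+J(X_{t_k})\Delta_kI .
\]
Multiply by $\Delta_kB$ and sum. The first term gives $[\sigma_-(X),B]$.

By polarization, the second term is a linear combination of integrals of $I$ against positive
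measures that converge weakly to absolutely continuous ones. Since $I$ is continuous outside a
closed null set of times, the limit is $\int I\,\di[J(X),B]$.

Finally, $\E\sum_{k<N}|\Delta_kI||\Delta_kB|\le C$ by \eqref{e:occ} and the Gaussian bound of
step 2. Since $J(X)$ is continuous, the third term gives $\int J(X)\,\di[I,B]$. This proves
\eqref{e:cov2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:str}]
A weak solution $X$ is a semimartingale with martingale part $\int\sigma(X)\,\di B$. On a time
interval where $X$ avoids $S$, the process $\sigma(X)$ coincides with one of the semimartingales
$\sigma_\pm(X)$. Therefore $V=\frac12[\sigma(X),B]-\int(\tilde b-b)(X)\,\di s$ is constant there, and
$X$ is an interface process.

By Theorem~\ref{t:cov}, an interface process solves \eqref{e:str} if and only if
\[
\di V=\tfrac14(1-\theta_t^2)\,J(e_++e_-)\,\di L .
\]
We have $\nabla F\cdot J(e_++e_-)=(\alpha_+-\alpha_-)(1+\rho)$. Hence \eqref{e:bal} forces
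\[
\delta+\theta_t=\frac{1+\rho}2\,\delta\,(1-\theta_t^2)\qquad \di L\text{-a.e.}
\]
The difference of the two sides has degree at most two in $\theta_t$. It is negative at $-1$ and
positive at $1$, so it has exactly one root in $[-1,1]$. This root is $\theta^{\St}$, and thus $X$
solves \eqref{e:Q} with $Q=Q^{\St}$.

The same equation says that $\theta_{Q^{\St}}=\theta^{\St}$, which gives the converse. The functions
$\theta^{\St}$ and $Q^{\St}$ are smooth near $\cK$, and $|\theta^{\St}|<1$ on $\cK$. It remains to apply
Proposition~\ref{p:uniq}.
\end{proof}

\section{Proof of Theorem \ref{t:wz}}\label{s:pwz}

\subsection{The chain with frozen coefficients}

Let $E$ be the split line. Fix $\eta=(\nu_+,\nu_-)\in\cK$ and a type $\iota\in\{+,0,-\}$. Let $\xi$ be
a standard Gaussian vector in $\bR^m$, and put $a_\pm=e_\pm\cdot\xi$.

A particle starts at $z\in E$ and moves for one unit of time. Above $0$ it has velocity $a_+$ and
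weight $\lambda=1$. Below $0$ it has velocity $a_-$ and weight $\lambda=0$. Once at $0$, it goes up if
$a_\pm>0$, goes down if $a_\pm<0$, and rests if $a_+<0<a_-$. If it starts at $0$ and $a_-<0<a_+$, it
goes up, rests or goes down according to $\iota$. While it rests, its weight is
\[
\lambda=\frac{\alpha_-|a_-|}{\alpha_+|a_+|+\alpha_-|a_-|}.
\]
Let $Z'$ be the final position and $\Lambda$ the time average of $\lambda$. Define
\begin{gather*}
q=\big(\Lambda-\bI(z>0)\big)\xi,\qquad l^\pm=(Z')^\pm-z^\pm\mp\bI(\pm z>0)\,a_\pm,\\
l=l^++l^-,\qquad \chi=\alpha_+l^+-\nu_+\cdot q .
\end{gather*}
These variables vanish unless the particle visits $0$, and $l^\pm\ge0$. If $\tau$ is the time spent at
rest, then inspection of the cases gives
\begin{equation}\label{e:chi}
\chi=\tau\,\sign(a_-)\,M(\alpha_+|a_+|,\alpha_-|a_-|).
\end{equation}

Let $P=P^\iota_\eta$ be the transition kernel from $z$ to $Z'$. Denote expectations by a bar, as in
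$\bar q(\eta,z)=\E q$. By dominated convergence, $\bar q$, $\bar l^\pm$, $\bar\chi$ and $Pu$ for
$u\in C_c$ belong to $\mathcal C$. Also $\bar l>0$ everywhere.

The function $\alpha_+z^+-\alpha_-z^-$ changes by $(\Lambda\nu_++(1-\Lambda)\nu_-)\cdot\xi$ in one step.
Taking expectations, we get
\begin{equation}\label{e:fbal}
(\nu_+-\nu_-)\cdot\bar q=\alpha_+\bar l^+-\alpha_-\bar l^- .
\end{equation}

We analyse $P$ by the splitting method of \citet{Nummelin84}. Let $\mu_0$ be the uniform
distribution on $\{1\le|z|\le2\}$.

\begin{lem}\label{l:chain}
There are $R,c_1,C>0$, independent of $\eta$ and $\iota$, such that for $s(z)=c_1\bI(|z|\le R)$ the
kernel $\hat P=P-s\otimes\mu_0$ is non-negative, and $G=\sum_{n\ge0}\hat P^n$ satisfies
\[
\hat P^n1\to0,\qquad Gs=1,\qquad Gw\le C .
\]
The invariant measures $\mu$ of $P$ with $\mu(w)<\infty$ are the multiples of $\pi=\mu_0G$. If $f$ is
bounded and $|f-Pf|\le Cw$, then
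\begin{equation}\label{e:pois}
f=G(f-\hat Pf),\qquad \pi(f-Pf)=0 .
\end{equation}
\end{lem}

\begin{proof}
For large $|z|$ the chain makes a standard Gaussian step, except on the event $\{|\xi|\ge|z|\}$, and
always $|Z'-z|\le|\xi|$. Let $f_1=\sqrt{|z|}$ and $f_2=|z|/(1+|z|)$. By Taylor's formula we can choose
$R$ so that $Pf_1\le f_1$ and $f_2-Pf_2\ge cw$ for $|z|>R$.

Write $\xi=r\omega$ with $r=|\xi|$. Since $\rho\ge-1+c$, the directions with $e_\pm\cdot\omega\le-c$
have probability at least $c$. For such a direction, $0\le z\le R$ and $r>z/|e_+\cdot\omega|$,
\begin{equation}\label{e:cross}
Z'=\Big(r-\frac z{|e_+\cdot\omega|}\Big)\,e_-\cdot\omega .
\end{equation}
Hence $P(z,\cdot)$ dominates a fixed multiple of the Lebesgue measure on $[-2,-1]$. The same holds on
$[1,2]$: for $z>0$ we use the Gaussian step, and for $z=0$ the opposite directions. The case $z<0$ is
symmetric. This determines $c_1$.

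Outside $[-R,R]$, the function $f_1$ of the chain is a non-negative supermartingale, while the chain
itself cannot converge. So the chain visits $[-R,R]$ infinitely often, and $\hat P^n1\to0$. As
$s=1-\hat P1$, we get $Gs=1$. Further, $f_2-\hat Pf_2\ge cw-Cs$ everywhere. Applying
$\sum_{n<j}\hat P^n$ and letting $j\to\infty$ gives $Gw\le C$.

We have $\pi(s)=1$ and $\pi\hat P=\pi-\mu_0$, so $\pi$ is invariant. If $\mu$ is invariant, then
iterating $\mu=\mu(s)\mu_0+\mu\hat P$ shows that $\mu'=\mu-\mu(s)\pi$ is non-negative. It satisfies
$\mu'(s)=0$ and $\mu'\hat P=\mu'$, whence $\mu'(1)=\mu'(Gs)=0$.

The first identity in \eqref{e:pois} holds because $\hat P^nf\to0$. Integrating it against $\mu_0$
gives the second.
\end{proof}

Write $\pi^\iota$ when the type matters, and define
\begin{equation}\label{e:kappa}
Q^\iota=\frac{\pi^\iota(\bar q)}{\pi^\iota(\bar l)},\qquad \kappa=\frac{\pi^0(\bar\chi)}{\pi^0(\bar l)} .
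\end{equation}
The denominators are bounded away from zero, since $\bar l\ge cs$. By \eqref{e:fbal} and
\eqref{e:thQ},
\begin{equation}\label{e:thi}
\theta_{Q^\iota}=\pi^\iota(\bar l^+-\bar l^-)/\pi^\iota(\bar l).
\end{equation}

\begin{lem}\label{l:lip}
For all $\eta,\eta'\in\cK$ we have $|Q^\iota(\eta)-Q^\iota(\eta')|\le C\varpi(|\eta-\eta'|)$.
\end{lem}

This is proved in Appendix~\ref{a:lip}. Let us check that $Q^0$ and $\kappa$ are as stated in
Theorem~\ref{t:wz}.

The map $(z,a_+,a_-,\iota)\mapsto(-z,-a_-,-a_+,-\iota)$ preserves the law of $(a_+,a_-)$. It changes the
sign of $Z'$ and interchanges $l^+$ and $l^-$. Therefore
\begin{equation}\label{e:sym}
\theta_{Q^0}=0,\qquad \theta_{Q^-}=-\theta_{Q^+}.
\end{equation}
The definition of $\chi$ and \eqref{e:fbal} now give \eqref{e:Q0}. The vector $Q^0$ lies in the span of
$e_\pm$, because $\Lambda$ depends on $\xi$ only through $a_\pm$.

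If $\rho=1$, the particle never rests, so $\kappa=0$. Let $\rho<1$. By \eqref{e:chi},
$\bar\chi(z)>0$ for $z\ne0$. For type $0$ the symmetry $\xi\mapsto-\xi$ gives $\bar\chi(0)=0$. Hence
$\kappa>0$.

\subsection{Tightness and limit points}\label{s:tight}

Let $X^h$ be any Wong--Zakai approximation. Put $x_k=X^h_{t_k}$ and $Z_k=\Phi(x_k)/\sqrt h\in E$. Let
$\eta_k=(\nu_+(x_k),\nu_-(x_k))$ if $x_k\in O$, and let $\eta_k$ be a fixed element of $\cK$ otherwise.

The function $y_s=\Phi(X^h_{t_k+hs})/\sqrt h$, $s\in[0,1]$, satisfies $|\dot y|\le C(1+|\xi_k|)$ and
\begin{equation}\label{e:ydot}
|\dot y_s-H_\pm(x_k)\cdot\xi_k|\le C\sqrt h\,(1+|\xi_k|^2)\qquad\text{when }\pm y_s>0 .
\end{equation}
Let $A_k$ be the event that $X^h$ meets $S$ during $[t_k,t_{k+1}]$. On this event
$|Z_k|\le C(1+|\xi_k|)$, so for every $p$
\begin{equation}\label{e:touch}
\E_k\big[\bI_{A_k}(1+|\xi_k|)^p\big]\le C_p\,\mathrm e^{-cZ_k^2}.
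\end{equation}

\begin{lem}\label{l:occ}
For $1\le K\le h^{-1/2}$, $j\ge0$ and $n\ge1$,
\[
\E_j\sum_{k=j}^{j+n-1}\frac1K\,w\Big(\frac{Z_k}K\Big)\le C\big(\sqrt n+n\sqrt h\big).
\]
\end{lem}

\begin{proof}
The function $\psi(r)=\sqrt{K^2+(r^+)^2}$ is convex, non-decreasing and $1$-Lipschitz. For $r>0$ we have
$\psi''(r)=K^{-1}w(r/K)$. If $\pm Z_k>0$, then
\[
|Z_{k+1}|\ge|Z_k|\pm H_\pm(x_k)\cdot\xi_k-C\sqrt h\,(1+|\xi_k|^2).
\]
Indeed, if the right-hand side is positive, then by \eqref{e:ydot} the path does not reach $S$ and the
inequality holds. Otherwise it is trivial. Consequently,
\[
\E_k\psi(|Z_{k+1}|)-\psi(|Z_k|)\ge cK^{-1}w(Z_k/K)-C\sqrt h .
\]
Here we used that $|H|\ge1/2$ on $O$ and that $K^{-1}w(Z_k/K)\le C\sqrt h$ outside $O$. The last
inequality also holds for $Z_k=0$, because then $|Z_{k+1}|\ge1$ with probability at least $c$.

On the other hand, $\sqrt h|Z_k|\le C$, so \eqref{e:ydot} and \eqref{e:touch} give
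$\E_kZ_{k+1}^2\le Z_k^2+C$. By Jensen's inequality,
$\E_j\psi(|Z_{j+n}|)\le\psi(|Z_j|)+C\sqrt n$. Summing over $k$ completes the proof.
\end{proof}

Let $\Lambda_k$ be the average of $\lambda^h$ over $[t_k,t_{k+1}]$, and put
\[
q_k=\big(\Lambda_k-\bI(Z_k>0)\big)\xi_k,\qquad
l_k^\pm=\bI_{A_k}\big(Z_{k+1}^\pm-Z_k^\pm\mp\bI(\pm Z_k>0)H_\pm(x_k)\cdot\xi_k\big).
\]
With sums taken over $t_{k+1}\le t$, define $\Gamma^h_t=\sqrt h\sum q_k$ and
$\ell^{h,\pm}_t=\sqrt h\sum l_k^\pm$. Up to terms that tend to zero in u.c.p.,
\begin{equation}\label{e:dec}
\begin{aligned}
X^h_t&=x_0+\sum\big(\tilde b(x_k)h+\sigma(x_k)\Delta_kB+J(x_k)\Delta_k\Gamma^h\big),\\
\Phi(X^h_t)^\pm&=\Phi(x_0)^\pm\pm\sum\bI(\pm Z_k>0)\big(H(x_k)\cdot\Delta_kB
+\mathcal A\Phi(x_k)h\big)+\ell_t^{h,\pm}.
\end{aligned}
\end{equation}
To see this, use Taylor's formula off $A_k$ and freeze the coefficients on $A_k$. The error in one step
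is the sum of a martingale difference with variance $O(h^2)$ and a term bounded by
\[
Ch^{3/2}(1+|\xi_k|^3)+Ch\,\bI_{A_k}(1+|\xi_k|^2).
\]
By \eqref{e:touch} and Lemma~\ref{l:occ} with $K=1$, the accumulated error is $O(\sqrt h)$ in $L^1$.

The variations of $\Gamma^h$ and $\ell^{h,\pm}$ are dominated by
$C\sqrt h\sum\bI_{A_k}(1+|\xi_k|)$. The jumps of this process tend to zero. By Lemma~\ref{l:occ}, its
conditional expected increment over a time $t\le1$ is at most $C\sqrt{t+h}$. The criterion of
\citet{Aldous78} shows that $(X^h,B,\Gamma^h,\ell^{h,\pm})$ is tight and has continuous limit points.

Let $(X,B,\Gamma,\ell^\pm)$ be a limit point. Since the approximation is non-anticipating, $B$ is a
Brownian motion in the joint filtration. The processes $\Gamma$ and $\ell^\pm$ have locally finite
variation and change only when $X\in S$.

Lemma~\ref{l:occ} with $K=\e/\sqrt h$ gives $h\sum_{k<N}\P(|\Phi(x_k)|\le\e)\le C\e$ for
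$\sqrt h\le\e\le1$. So the discontinuous integrands in \eqref{e:dec} can be replaced by continuous ones
with an arbitrarily small error, and we can pass to the limit by \citet{KP91}. We conclude that $X$ is
an interface process with
\begin{equation}\label{e:VG}
\di V=J(X)\,\di\Gamma,
\end{equation}
and that $\ell^\pm$ are the processes in \eqref{e:tan}.

\subsection{Identification of the limit}\label{s:ident}

We compare one step of $X^h$ with the frozen step for $\eta=\eta_k$, $z=Z_k$ and $\xi=\xi_k$. Fix
$K,\e>0$ and suppose that
\[
|Z_k|\le K,\qquad |\xi_k|\le1/\e,\qquad |a_\pm|\ge\e,\qquad |Z_k+a_\pm|\ge\e .
\]
Throughout the step, $\sqrt h\,\nabla F\cdot v_\pm=\alpha_\pm a_\pm+O(\sqrt h)$. For small $h$ the normal
velocities therefore keep the signs of $a_\pm$. Thus $X^h$ reaches $S$ if and only if the frozen particle
reaches $0$, and it then crosses or slides as the particle does. While it slides, $\lambda^h$ is
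determined by $\nabla F\cdot\dot X^h=0$. It follows that $Z_{k+1}$ and $Z'$ lie in the same component of
$E$, and
\begin{equation}\label{e:step}
|Z_{k+1}-Z'|+|q_k-q|+|l^+_k-l^+|+|l^-_k-l^-|\le C_{K,\e}\sqrt h .
\end{equation}
This holds for every approximation, except in the case
\begin{equation}\label{e:exc}
Z_k=0,\qquad a_-<0<a_+ .
\end{equation}
In that case it holds if $X^h$ and the frozen chain have the same type.

Let $X^h$ be of type $\iota$. Condition \eqref{e:occ} follows from Lemma~\ref{l:occ}. The values of
$\xi_k$ excluded above have probability $O(\e)$. By \eqref{e:step} and the Gaussian tails of the steps,
the arrays $u(\eta_{k+1},Z_{k+1})$, $q_k$ and $l_k^\pm$ have the profiles $P^\iota u$, $\bar q$ and
$\bar l^\pm$.

By Lemmas~\ref{l:chain} and~\ref{l:lip}, we may apply Lemma~\ref{l:av} to
$\zeta_k=q_k-Q^\iota(\eta_k)(l^+_k+l^-_k)$. This gives $\di\Gamma=Q^\iota(X)\,\di L$. Together with
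\eqref{e:VG}, it proves the following statement.

\begin{prp}\label{p:lim}
Every limit point of an approximation of type $\iota$ solves \eqref{e:Q} with $Q=Q^\iota$.
\end{prp}

For $\iota=0$, Proposition~\ref{p:uniq} applies by \eqref{e:sym} and Lemma~\ref{l:lip}. So the limit
point is unique, and Theorem~\ref{t:wz} is proved.

\section{Proof of Theorem \ref{t:main}}\label{s:pmain}

\emph{Part 1.} If $e_+=e_-$ on $S$, the case \eqref{e:exc} never occurs. The argument of
Section~\ref{s:ident} then applies with $\iota=0$ to every approximation. On $S$ we have $\kappa=0$ and
$\theta^{\St}=0$, so $Q^0=e_+/2=Q^{\St}$. The assertion follows from Theorem~\ref{t:str}.

\medskip\noindent
\emph{Part 2.} We need the following fact.

\begin{lem}\label{l:pos}
If $\rho<1$, then $\theta_{Q^+}>0$.
\end{lem}

\begin{proof}
Let $\mathrm{id}(z)=z$. For each type, $\bar l^+-\bar l^-=P^\iota\mathrm{id}-\mathrm{id}$. For $\iota=0$ this
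function is odd and bounded by $Cw$. The kernel $P^0$ preserves odd functions and coincides with
$\hat P^0$ on them. By Lemma~\ref{l:chain}, the limit
\[
\Psi=\lim_{n\to\infty}(P^0)^n\mathrm{id}=\mathrm{id}+f,\qquad f=G^0(P^0\mathrm{id}-\mathrm{id}),
\]
exists, and $f$ is bounded. The function $\Psi$ is odd and satisfies $P^0\Psi=\Psi$. It is
non-decreasing, because $Z'$ is non-decreasing in $z$ for fixed $\xi$.

Suppose that $\Psi(z)=0=\Psi(0)$ for a positive number $z$. Compare the steps from $z$ and from $0$ with
the same $\xi$. Monotonicity and $P^0\Psi=\Psi$ give $\Psi(z+a_+)=\Psi(a_+)$ a.s.\ on $\{a_\pm>0\}$. Then
$\Psi$ is periodic a.e.\ on $(0,\infty)$, which is impossible since $f$ is bounded. Hence $\Psi>0$ on
$(0,\infty)$.

The kernels $P^+$ and $P^0$ differ only at $z=0$. Therefore
\[
(P^+\mathrm{id}-\mathrm{id})+(P^+f-f)=P^+\Psi-\Psi=\E\big[\Psi(a_+);\,a_-<0<a_+\big]\,\bI_{\{0\}} .
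\]
The expectation is positive, as $|\rho|<1$. Also $\pi^+(\{0\})>0$, because $P^+(z,\{0\})>0$ for all $z$.
Integrate against $\pi^+$ and use \eqref{e:pois} and \eqref{e:thi}.
\end{proof}

By Proposition~\ref{p:lim} and \eqref{e:sym}, a limit point of type $\pm$ has the skewness
$\pm\theta_{Q^+}(X_t)$. The function $\theta_{Q^+}$ is positive near $x_0$, and $L_t>0$ for $t>0$. So for
all small $t>0$, the difference $\ell^+_t-\ell^-_t$ is positive for type $+$ and negative for type $-$.
The laws are therefore different.

\medskip\noindent
\emph{Part 3.} We first bound the amount of sliding in one step. Put
\[
\kappa^*=\frac1{\varphi(0)}\,\E\big[M(\alpha_+|a_+|,\alpha_-a_-);\,a_+<0<a_-\big].
\]

\begin{lem}\label{l:slide}
Let $0\le\rho<1$. Then $\bar\chi(z)\le\kappa^*\bar l(z)$ for $z\ne0$, and
\[
\kappa\le\kappa^*<\frac{1-\rho}2\,M(\alpha_+,\alpha_-).
\]
\end{lem}

\begin{proof}
Let $z>0$; the case $z<0$ is symmetric. Condition on $a_+=-u$ with $u>0$. The time left after the
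particle reaches $0$ is $t(u)=(1-z/u)^+$. By \eqref{e:chi},
\[
\bar\chi(z)=\int_0^\infty t(u)\,f(u)\,u\varphi(u)\,\di u,\qquad
\bar l^+(z)=\int_0^\infty t(u)\,u\varphi(u)\,\di u .
\]
Here, with a standard normal variable $\zeta$,
\[
f(u)=\E\,M\Big(\alpha_+,\ \alpha_-\big(\sqrt{1-\rho^2}\,\zeta/u-\rho\big)^+\Big).
\]
The function $t$ is non-decreasing. Since $\rho\ge0$, the function $f$ is non-increasing. Its mean under
the probability measure $u\varphi(u)\,\di u/\varphi(0)$ is $\kappa^*$. Chebyshev's integral inequality
gives $\bar\chi(z)\le\kappa^*\bar l^+(z)\le\kappa^*\bar l(z)$. As $\bar\chi(0)=0$ for type $0$, we also get
$\kappa\le\kappa^*$.

The function $M$ is concave and homogeneous of degree one, and
\[
\E\big[|a_\pm|;\,a_+<0<a_-\big]=\tfrac12(1-\rho)\varphi(0).
\]
Jensen's inequality gives the bound on $\kappa^*$. It is strict because $a_+/a_-$ is not constant.
\end{proof}

Let $X^h$ be an arbitrary approximation. Choose a continuous function $\phi\ge0$ with $\phi(x_0)=1$. Let
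its support be a ball in $O$ on which $0\le\rho<1$ and $J$ has rank $m$. With the coefficients evaluated
at $x_k$, put
\[
\zeta_k=\phi(x_k)\big(\alpha_+l_k^+-\nu_+\cdot q_k-\kappa^*(l^+_k+l^-_k)\big).
\]
We claim that $\E_k\zeta_k\le o(1)\,w(Z_k)$, where $o(1)$ is deterministic. For $Z_k\ne0$ this follows from
\eqref{e:step}, \eqref{e:touch} and Lemma~\ref{l:slide}.

For $Z_k=0$ we split the expectation into three parts, omitting the factor $\phi(x_k)$ and errors $o(1)$.
\begin{itemize}
\item The event $\{a_+<0<a_-\}$ contributes $\kappa^*\varphi(0)$, by \eqref{e:step} and \eqref{e:chi}.
\item The event $\{a_+a_->0\}$ contributes $-\kappa^*(1+\rho)\varphi(0)$.
\item On $\{a_-<0<a_+\}$ we have $l_k^\pm=Z_{k+1}^\pm\ge0$. By \eqref{e:ydot},
$Z^+_{k+1}\le a_+\Lambda_k+C\sqrt h(1+|\xi_k|^2)$. So this contribution is non-positive, whichever
Filippov solution is chosen.
\end{itemize}
The sum is non-positive because $\rho\ge0$. This proves the claim.

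The martingale $\sqrt h\sum(\zeta_k-\E_k\zeta_k)$ tends to zero, as in Lemma~\ref{l:av}. Hence every limit
point from Section~\ref{s:tight} satisfies
\begin{equation}\label{e:ineq}
\int_0^t\phi(X)\big(\alpha_+\,\di\ell^+-\nu_+\cdot\di\Gamma-\kappa^*\di L\big)\le0,\qquad t\ge0 .
\end{equation}

Suppose that $X$ has the law of the Stratonovich solution. Then its skewness is $\theta^{\St}(X)$ and
$\di V=JQ^{\St}\di L$. Since $J$ is injective on the support of $\phi$, relation \eqref{e:VG} gives
$\phi(X)\,\di\Gamma=\phi(X)Q^{\St}\di L$. The left-hand side of \eqref{e:ineq} then equals
\[
\int_0^t\phi(X)\,(\kappa_{Q^{\St}}-\kappa^*)(X)\,\di L .
\]
By \eqref{e:kS} and Lemma~\ref{l:slide}, this is positive for $t>0$. The contradiction completes the proof.

\begin{thebibliography}{99}

\bibitem[Aldous(1978)]{Aldous78}
D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.}, 6:335--340, 1978.

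\bibitem[Filippov(1988)]{Filippov88}
A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, Dordrecht, 1988.

\bibitem[F\"ollmer et~al.(1995)]{FPS95}
H.~F\"ollmer, P.~Protter, and A.~N. Shiryaev. Quadratic covariation and an extension of It\^o's formula.
\emph{Bernoulli}, 1:149--169, 1995.

\bibitem[Harrison and Shepp(1981)]{HS81}
J.~M. Harrison and L.~A. Shepp. On skew Brownian motion. \emph{Ann. Probab.}, 9:309--313, 1981.

\bibitem[Jacod(1998)]{Jacod98}
J.~Jacod. Rates of convergence to the local time of a diffusion.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34:505--544, 1998.

\bibitem[Karatzas and Ruf(2016)]{KR16}
I.~Karatzas and J.~Ruf. Pathwise solvability of stochastic integral equations with generalized drift and
non-smooth dispersion functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 52:915--938, 2016.

\bibitem[Kurtz(1992)]{Kurtz92}
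T.~G. Kurtz. Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic
Analysis}, Lecture Notes in Control and Information Sciences 177, pages 186--209. Springer, 1992.

\bibitem[Kurtz and Protter(1991)]{KP91}
T.~G. Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential
equations. \emph{Ann. Probab.}, 19:1035--1070, 1991.

\bibitem[Le~Gall(1984)]{LeGall84}
J.-F. Le~Gall. One-dimensional stochastic differential equations involving the local times of the unknown
process. In \emph{Stochastic Analysis and Applications}, Lecture Notes in Mathematics 1095, pages 51--82.
Springer, 1984.

\bibitem[Lejay(2006)]{Lejay06}
A.~Lejay. On the constructions of the skew Brownian motion. \emph{Probab. Surveys}, 3:413--466, 2006.

\bibitem[Ling et~al.(2022)]{LRS22}
C.~Ling, S.~Riedel, and M.~Scheutzow. A Wong--Zakai theorem for SDEs with singular drift.
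\emph{J. Differential Equations}, 326:344--363, 2022.

\bibitem[McShane(1972)]{McShane72}
E.~J. McShane. Stochastic differential equations and models of random processes. In \emph{Proc. Sixth
Berkeley Symp. Math. Statist. Probab.}, volume~3, pages 263--294, 1972.

\bibitem[Nummelin(1984)]{Nummelin84}
E.~Nummelin. \emph{General Irreducible Markov Chains and Non-Negative Operators}. Cambridge University
Press, 1984.

\bibitem[Pavlyukevich and Shevchenko(2020)]{PS20}
I.~Pavlyukevich and G.~Shevchenko. Stratonovich stochastic differential equation with irregular
coefficients: Girsanov's example revisited. \emph{Bernoulli}, 26:1381--1409, 2020.

\bibitem[Pavlyukevich and Shevchenko(2023)]{PS23}
I.~Pavlyukevich and G.~Shevchenko. Stochastic selection problem for a Stratonovich SDE with power
non-linearity. arXiv:2308.06646, 2023.

\bibitem[Simpson and Kuske(2014)]{SK14}
D.~J.~W. Simpson and R.~Kuske. Stochastically perturbed sliding motion in piecewise-smooth systems.
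\emph{Discrete Contin. Dyn. Syst. Ser. B}, 19:2889--2913, 2014.

\bibitem[Stroock and Varadhan(1972)]{SV72}
D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong
maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~3, pages 333--359,
1972.

\bibitem[Wong and Zakai(1965)]{WZ65}
E.~Wong and M.~Zakai. On the convergence of ordinary integrals to stochastic integrals.
\emph{Ann. Math. Statist.}, 36:1560--1564, 1965.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{p:uniq}}\label{a:uniq}

We include $B$ among the coordinates of $X$, which does not affect the assumptions. We also extend $Q$ to
a bounded function on $\bR^d$ with the same modulus of continuity.

Off $S$, equation \eqref{e:Q} is an It\^o equation with Lipschitz coefficients. It therefore suffices to
prove both assertions for a process started on $S$ and stopped when it leaves a fixed neighbourhood of
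$S$. The pieces are then joined at the successive exit and return times. These times do not accumulate,
because the coefficients are bounded and each return changes $F$ by at least a fixed amount.

Regard $y=F(X)$ as a separate unknown, and let its sign $\epsilon$ select the coefficients:
\begin{align*}
\di y&=\mathcal A_\epsilon F(X)\,\di t+\nu_\epsilon(X)\cdot\di B+(\nu_+-\nu_-)\cdot Q(X)\,\di L,\\
\di X&=\tilde b_\epsilon(X)\,\di t+\sigma_\epsilon(X)\,\di B+JQ(X)\,\di L .
\end{align*}
Here $L$ is the symmetric local time of $y/\alpha_\epsilon(X)$. By It\^o's formula $y-F(X)$ is constant, so
this system with $y_0=F(x_0)$ is equivalent to \eqref{e:Q}.

We remove the local time from the first equation as in \citet{HS81} and \citet{LeGall84}. Put
\[
\gamma_\pm=\frac1{\alpha_\pm(1\pm\theta_Q)},\qquad \tilde y=\gamma_\epsilon(X)\,y .
\]
The singular terms in the decompositions of $\tilde y^+$ and $\tilde y^-$ are both equal to $L/2$. Hence $L$
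is the local time of $\tilde y$ at zero, and $\di\tilde y=\mathfrak h\cdot\di B+\mathfrak g\,\di t$, where
\[
\mathfrak h=\gamma_\epsilon\nu_\epsilon+\frac{\tilde y}{\gamma_\epsilon}\,\sigma_\epsilon^\top\nabla\gamma_\epsilon,
\qquad
\mathfrak g=\gamma_\epsilon\mathcal A_\epsilon F+\nu_\epsilon\cdot\sigma_\epsilon^\top\nabla\gamma_\epsilon
+\frac{\tilde y}{\gamma_\epsilon}\,\mathcal A_\epsilon\gamma_\epsilon .
\]
Conversely, by Tanaka's formula and \eqref{e:thQ}, a solution $(\tilde y,X)$ of the new system gives a
solution of the old one as long as $X\in O$.

We stop when $|\tilde y|$ reaches a small level $r_1$. Until then $X\in O$ and $|\mathfrak h|\ge c$. The
coefficients $\mathfrak h$ and $\mathfrak g$ are bounded and Lipschitz in $X$, uniformly in $\tilde y$.

Change time by the clock $\int|\mathfrak h|^2\di t$, and remove the drift of $\tilde y$ by Girsanov's theorem.
Let $\hat B$ be the resulting driving Brownian motion and $n=\mathfrak h/|\mathfrak h|$. Then $\tilde y$ becomes
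the Brownian motion $\beta=\int n\cdot\di\hat B$. With an independent scalar Brownian motion $\beta'$, the
process
\[
W=\int(\mathrm{Id}-nn^\top)\,\di\hat B+\int n\,\di\beta'
\]
is a Brownian motion independent of $\beta$, and $\di\hat B=n\,\di\beta+(\mathrm{Id}-nn^\top)\,\di W$. The
equation for $X$ takes the form
\[
\di X=f_0(\beta,X)\,\di t+f_1(\beta,X)\,\di\beta+f_2(\beta,X)\,\di W+JQ(X)\,\di L(\beta),
\]
where the $f_i$ are bounded and Lipschitz in $X$, uniformly in $\beta$.

For two solutions driven by the same $(\beta,W)$, the finite variation part of $\di|X-X'|^2$ is at most
$C\varpi(|X-X'|^2)\,\di(t+L_t)$. Since $\varpi$ is concave and $\int_0\di r/\varpi(r)=\infty$, the time change
by $t+L_t$ and Bihari's inequality give pathwise uniqueness. For Lipschitz $Q$, Picard iteration gives a
strong solution.

The Girsanov density and the clock are functionals of $(\beta,X)$. Undoing the two transformations proves
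the proposition.

\section{Proof of Lemma \ref{l:lip}}\label{a:lip}

Let $\Delta=|\eta-\eta'|$. We first show that
\begin{equation}\label{e:tv}
\|P_\eta(z,\cdot)-P_{\eta'}(z,\cdot)\|_{\mathrm{TV}}+|\bar q(\eta,z)-\bar q(\eta',z)|
+|\bar l(\eta,z)-\bar l(\eta',z)|\le C\varpi(\Delta)\,w(z).
\end{equation}
Write $\xi=r\omega$, and let $p$ be the density of $r=|\xi|$. Put
\[
\e(\omega)=\frac{\Delta}{|e_+\cdot\omega|\wedge|e_-\cdot\omega|}.
\]
Since $\P(|e_\pm\cdot\omega|\le t)\le Ct$, we have $\E[1\wedge\e(\omega)]\le C\varpi(\Delta)$.

Steps that do not visit $0$ contribute the same Gaussian measure to both kernels, and on them $q=l=0$. All
other steps require $r\ge|z|$. The directions with $\e(\omega)>c$ therefore contribute at most
$C\varpi(\Delta)w(z)$ to \eqref{e:tv}.

Fix a direction with $\e=\e(\omega)\le c$, where $c$ is small. When $\eta$ is replaced by $\eta'$, the numbers
$e_\pm\cdot\omega$ and $\alpha_\pm$ are multiplied by factors $1+O(\e)$. So $q$ and $l$ change by at most
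$C\e r\,\bI(r\ge|z|)$.

For this direction, the steps that visit $0$, if there are any, correspond to a half-line $r>r_*$ with
$r_*\ge|z|$. On it, either $Z'=0$, or $Z'=\pm v(r-r_*)$ with $v>0$, as in \eqref{e:cross}. The numbers $r_*$ and
$v$ also change by factors $1+O(\e)$.

In the first case the atom at $0$ has mass $\int_{r_*}^\infty p$. In the second, $|Z'|$ has the density
$v^{-1}p(r_*+\cdot/v)$. Differentiating with respect to $\log r_*$ and $\log v$, we find in both cases that the
change in total variation is at most
\[
C\e\int_{|z|}^\infty\big(p(r)+r|p'(r)|\big)\,\di r\le C\e\,w(z).
\]
Averaging over $\omega$ proves \eqref{e:tv}.

Now let $g$ be $\bar q$ or $\bar l$. The function $f=G_{\eta'}g(\eta',\cdot)$ is bounded by
Lemma~\ref{l:chain}, and
\[
f-\hat P_\eta f=g(\eta',\cdot)+(P_{\eta'}-P_\eta)f .
\]
By \eqref{e:pois}, \eqref{e:tv} and $G_\eta w\le C$, we obtain $|f-G_\eta g(\eta,\cdot)|\le C\varpi(\Delta)$.
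Integrating against $\mu_0$ shows that the numerator and the denominator of $Q^\iota$ in \eqref{e:kappa} have
the modulus of continuity $C\varpi$. The numerator is bounded and the denominator is bounded away from zero,
so the lemma follows.

\end{document}
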